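# $\delta N$ formalism with nonlinear gradient interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\delta N$ formalism is nonlinear in the amplitude of perturbations, but it discards the spatial gradients that matter at a transition to ultra-slow roll. Gradients were recently restored through a source term in the Klein–Gordon equation of each patch, with the source fixed by linear theory. In this paper, we remove that restriction in the limit of vanishing first slow-roll parameter. We build a nonlinear source from an average of the force over the past light cone. For any potential with bounded second derivative, the resulting recursion converges to the exact solution at every amplitude and wavelength. For piecewise linear potentials with spacelike transition slices, we solve the problem in closed form. In the Starobinsky model, this gives the curvature perturbation to all orders in both gradients and amplitude, and every tree-level correlator as a finite algebraic expression. The in-in bispectrum is recovered exactly, whereas the linear source misses one ninth of $f_{\rm NL}^{\rm eq}$ already at leading order in gradients. Near the trapping threshold of a flat plateau, the exact solution replaces the coefficient $1/3$ of the logarithmic $\delta N$ relation by $1/2$.

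**Keywords:** inflation, cosmological perturbation theory, primordial non-Gaussianity, primordial black holes

## 1 Introduction

In single-field inflation, the curvature perturbation $\zeta$ carries the quantum fluctuations of the inflaton into the later universe. Its typical values seed the observed structure, and its rare large values may produce primordial black holes. Predicting the latter requires the nonlinear relation between $\zeta$ and the Gaussian vacuum fluctuations.

The usual tool for this purpose is the $\delta N$ formalism [1–3]. It rests on the separate universe approach (SUA) [4], in which each Hubble patch follows the homogeneous equations of motion. The amplitude of the perturbation is unrestricted, but neighbouring patches do not interact. This approximation fails when the inflaton decelerates abruptly into ultra-slow roll, because the deceleration amplifies small gradient terms even outside the Hubble radius [5, 6].

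Several extensions address this failure. The nonlinear gradient expansion has been carried to second order in spatial derivatives [7, 8], and the leading correction can be represented by a spatial curvature in each patch [9]. Gradient interactions have also been added to stochastic inflation [10]. Ahmadi and Ahmadi [11] introduced a source term in the Klein–Gordon (KG) equation which reproduces every order in gradients, but only at linear order in the amplitude. They left a recursive nonlinear source, and the effect of gradients on the probability distribution, as open problems. Ref. [12] extended the linear source to a large first slow-roll parameter $\epsilon$ and obtained an analytical estimate of $f_{\rm NL}^{\rm eq}$. Calculations that keep both gradients and nonlinearities in full have relied on lattice simulations [13, 14].

In this work, we keep both analytically. We work in the limit $\epsilon\to0$ with an arbitrary second slow-roll parameter, the regime for which the source of Ref. [11] was designed. We construct a nonlinear source and prove that the associated recursion converges. For piecewise linear potentials, we then obtain $\zeta$ in closed form. The ingredients are classical: the de Sitter retarded Green function [15], and iteration with a positive kernel for nonlinear wave equations [16]. To our knowledge, the resulting $\delta N$ recursion and the closed-form solution are new.

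The closed form gives direct access to non-Gaussianity. For the Starobinsky model, the power spectrum [17] and the bispectrum [18–20] are known, and the bispectrum has recently been studied for a rounded transition [21]. We use the spectrum and the in-in bispectrum as checks, and then obtain all higher tree-level correlators. We also treat large fluctuations on a flat plateau, where Ref. [22] found that gradients invalidate the usual logarithmic formula.

The paper is arranged as follows. Section 2 reviews the SUA, the $\delta N$ formalism and the linear source. Section 3 develops the nonlinear source and the exact solution, compares them with perturbation theory, and applies them to non-Gaussianity. Section 4 concludes. The appendices treat the limit of a sharp transition and the in-in bispectrum.

## 2 Separate universe approach and $\delta N$ formalism

This section fixes the notation and recalls the approximations that we will remove.

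### 2.1 Separate universe approach

We consider a canonical scalar field whose potential is dominated by a constant $V_0$. We send $M_{\rm Pl}\to\infty$ at fixed $H^2=V_0/3M_{\rm Pl}^2$ and fixed $V_{,\phi}$. Then $\epsilon\to0$, the metric perturbations in the flat gauge decouple, and

$$
ds^2=\frac{-d\tau^2+d\mathbf x^2}{H^2\tau^2},\qquad \tau=\frac1{aH}=\tau_0e^{-n}.
$$

Here $n$ counts $e$-folds, and $\tau$ is minus the conformal time, so it decreases to zero. The KG equation becomes

$$
\phi_{,nn}+3\phi_{,n}+3U(\phi)=\tau^2\nabla^2\phi,\qquad U\equiv\frac{V_{,\phi}}{3H^2}.\tag{2.1}
$$

Throughout the paper, "exact" refers to this equation. Initial data are given at a time $n_*$. They are assumed smooth and bounded, with bounded derivatives.

The SUA drops the right-hand side of Eq. (2.1). In integral form, it reads

$$
\phi(n,\mathbf x)=\phi_*+g(n-n_*)\,\phi_{*,n}-3\int_{n_*}^n dn'\,g(n-n')\,U\big(\phi(n',\mathbf x)\big),\qquad g(\Delta)=\frac{1-e^{-3\Delta}}3 .\tag{2.2}
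$$

### 2.2 $\delta N$ formalism

A comoving slice is a surface of constant $\phi$. If it lies at $\tau=T(\mathbf x)$, and at $\tau=\bar T$ in the background, then $\delta N=\ln(\bar T/T)$. Its induced metric is $(d\mathbf x^2-dT^2)/H^2T^2$, which tends to $\bar a^2e^{2\delta N}d\mathbf x^2$ for late slices. We therefore set $\zeta=\delta N$ on a late slice. In the notation of Ref. [11], $\zeta=-\mathcal R$.

If the evolution ends on a linear part of the potential, with $U=v_f>0$, then $\phi+v_fn$ tends to a constant at each point. Hence

$$
\zeta(\mathbf x)=\lim_{\tau\to0}\frac{\phi-\bar\phi}{v_f}.\tag{2.3}
$$

The standard formalism evaluates this expression with Eq. (2.2).

### 2.3 Linear source term

In our variables, the proposal of Ref. [11] is

$$
\phi_{,nn}+3\phi_{,n}+3U(\phi)=\mathcal S_k,\qquad \mathcal S_k=-k^2\tau^2\phi_{,n}\hat{\mathcal R}_k,\tag{2.4}
$$

where $\hat{\mathcal R}_k$ comes from linear theory. Upon linearization, inserting the gradient series through order $k^{2j}$ returns it through order $k^{2j+2}$. Beyond linear order, however, $\mathcal S_k$ differs from $\tau^2\nabla^2\phi$.

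One could instead insert the Laplacian of the previous nonlinear approximation. Each step would then consume two more derivatives of the data, so the procedure would require analyticity and would not apply directly at a kink. The source constructed below avoids this loss of derivatives.

## 3 Incorporating nonlinear gradient terms into the $\delta N$ formalism

We first treat general potentials and then solve the piecewise linear case. The remaining subsections compare the solution with perturbation theory and extract its non-Gaussian properties.

### 3.1 Source term of nonlinear gradient interactions

Define

$$
f(\xi)=(1-i\xi)e^{i\xi},\qquad W(\xi)=\frac{3(\sin\xi-\xi\cos\xi)}{\xi^3}.
$$

These functions satisfy ${\rm Im}f=\xi^3W/3$ and ${\rm Im}(f^*f')=\xi^2$. For $U=0$, the Fourier modes of Eq. (2.1) are $f(k\tau)$ and its conjugate. With $\ell=\tau'-\tau\ge0$, the retarded Green function in the variable $n$ is therefore

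$$
G_k=\frac{{\rm Im}[f^*(k\tau)f(k\tau')]}{(k\tau')^3}=\frac1{\tau'^3}\left[\frac{\ell^3}3W(k\ell)+\tau\tau'\ell\,\frac{\sin k\ell}{k\ell}\right].\tag{3.1}
$$

Multiplication by $W(k\ell)$ averages a function over a ball of radius $\ell$. Multiplication by $\sin k\ell/k\ell$ averages it over the bounding sphere. The two coefficients in Eq. (3.1) are non-negative, and their sum is $(\tau'^3-\tau^3)/3\tau'^3=g(n-n')$. Thus $G$ acts on a function $h$ as $g\,\langle h\rangle_{\rm c}$, where

$$
\langle h\rangle_{\rm c}=\alpha\,h_{\rm ball}+(1-\alpha)\,h_{\rm sphere},\qquad \alpha=\frac{\ell^3}{\tau'^3-\tau^3}\in[0,1],\tag{3.2}
$$

is a normalized average over a section of the past light cone.

Let $\phi_{\rm free}$ be the solution with $U=0$ and the given initial data. Equation (2.1) is equivalent to

$$
\phi=\mathcal F[\phi],\qquad \mathcal F[\psi]\equiv\phi_{\rm free}-3\int_{n_*}^n dn'\,g(n-n')\,\big\langle U(\psi(n',\cdot))\big\rangle_{\rm c}.\tag{3.3}
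$$

Compared with Eq. (2.2), the force at the centre of the patch has been replaced by its light-cone average.

We now define the recursion. Let $\phi^{(0)}$ be the SUA solution. With the same initial data at every step, solve in each patch

$$
\phi^{(j+1)}_{,nn}+3\phi^{(j+1)}_{,n}+3U(\phi^{(j+1)})=\mathcal S^{(j)},\qquad \mathcal S^{(j)}=\tau^2\nabla^2\mathcal F[\phi^{(j)}].\tag{3.4}
$$

Each step is a background equation with a known source, as in Eq. (2.4). By construction, $(\partial_n^2+3\partial_n)\mathcal F[\phi^{(j)}]+3U(\phi^{(j)})=\mathcal S^{(j)}$. Subtracting this identity and integrating gives

$$
\phi^{(j+1)}=\mathcal F[\phi^{(j)}]-3\,g*\big[U(\phi^{(j+1)})-U(\phi^{(j)})\big],\tag{3.5}
$$

where $*$ is the convolution in $n$ starting at $n_*$. This form contains no spatial derivative of the iterates.

**Convergence.** Suppose that $|V_{,\phi\phi}|\le MH^2$, and define $\beta\ge0$ by $\beta(\beta+3)=M$. Then Eq. (3.3) has a unique solution $\phi$ that is bounded on finite time intervals. The errors $E_j(n)=\sup_{\mathbf x}|\phi^{(j)}-\phi|$ obey

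$$
E_j(n)\le\frac{(2M\Delta^2)^j}{(2j)!}\,e^{\beta\Delta}\max_{n'\le n}E_0(n'),\qquad \Delta=n-n_*.\tag{3.6}
$$

The factor multiplying the initial error depends on neither the amplitude nor the wavelength.

To prove this, subtract Eq. (3.3) from Eq. (3.5). With $\delta U_j=U(\phi^{(j)})-U(\phi)$, we obtain

$$
\phi^{(j+1)}-\phi=-3\,g*\delta U_{j+1}-3\,g*\big[\langle\delta U_j\rangle_{\rm c}-\delta U_j\big].\tag{3.7}
$$

An average cannot exceed a supremum, so $E_{j+1}\le M\,g*E_{j+1}+2M\,g*E_j$. Since $g\ge0$, this inequality can be iterated to give $E_{j+1}\le2M\,g_M*E_j$. Here $g_M=g+M\,g*g+\dots$ is the Green function of $\partial_n^2+3\partial_n-M$,

$$
g_M(\Delta)=\frac{e^{\beta\Delta}-e^{-(\beta+3)\Delta}}{2\beta+3}\le\Delta\,e^{\beta\Delta}.
$$

Induction on $j$ yields Eq. (3.6). The same estimate applies to the differences $\phi^{(j+1)}-\phi^{(j)}$, which are therefore summable. Their limit solves Eq. (3.3), which proves existence. Every solution obeys Eq. (3.6), which proves uniqueness. On any slice crossed with nonzero velocity, $\delta N$ converges at the same rate.

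The recursion also respects the gradient expansion. For smooth $U$, the error of $\phi^{(0)}$ is of second order in gradients. The average (3.2) is isotropic, so $\langle h\rangle_{\rm c}-h$ also starts at second order. By Eq. (3.7), each step raises the order of the error by two. Thus $\phi^{(j)}$ is correct through $2j$ spatial derivatives at every order in the amplitude. This is the nonlinear counterpart of the equivalence established in Ref. [11].

Finally, suppose that $U=v_f$ from some time onward. As $\tau\to0$ at fixed $\tau'$, Eq. (3.1) gives $3G_k\to W(k\tau')$. Equation (2.3) then becomes

$$
v_f\,\zeta_{\mathbf k}=\delta\phi_{{\rm free},\mathbf k}\big|_{\tau=0}-\int_{n_*}^\infty dn\,W(k\tau)\,\big[U(\phi)-U(\bar\phi)\big]_{\mathbf k}.\tag{3.8}
$$

The force perturbation at each time enters $\zeta$ after a top-hat smoothing over the Hubble radius at that time.

### 3.2 Exact solution for piecewise linear potentials

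Let the potential have kinks at $\phi_1>\dots>\phi_J$, at which $U$ changes from $v_{j-1}$ to $v_j$. The force then depends only on which transition slices have been crossed. For a slice $\tau=T(\mathbf x)$, define the response $I[T]=3\,g*\langle\theta(T-\tau')\rangle_{\rm c}$. Writing $r=|\mathbf y|$ and integrating over time, we find

$$
I[T](\tau,\mathbf x)=\int\frac{d^3y}{4\pi}\,\theta\big(T(\mathbf x+\mathbf y)-\tau-r\big)\left[\frac1{(\tau+r)^3}-\frac1{T(\mathbf x+\mathbf y)^3}+\frac{3\tau}{r(\tau+r)^3}\right].\tag{3.9}
$$

This functional is non-negative and increases with $T$. If the slice is spacelike, it vanishes for $\tau\ge T(\mathbf x)$. For constant $T>\tau$, it equals $\ln(T/\tau)-(1-\tau^3/T^3)/3$.

Let $\Phi_0$ solve Eq. (2.1) with the constant force $U=v_0$. For $j=1,\dots,J$, define $T_j$ and $\Phi_j$ by

$$
\Phi_{j-1}\big(T_j(\mathbf x),\mathbf x\big)=\phi_j,\qquad \Phi_j=\Phi_{j-1}+(v_{j-1}-v_j)\,I[T_j].\tag{3.10}
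$$

We call the result *admissible* if $\tau_*>T_1>\dots>T_J>0$ and there are constants $L$ and $c$ such that

$$
|\nabla T_j|\le L<1,\qquad \frac{\Phi_J-\phi_j}{\tau-T_j}\ge c>0.\tag{3.11}
$$

In words, every transition slice is spacelike and is crossed once, with nonzero velocity.

An admissible $\Phi_J$ is the exact solution. Indeed, the second condition gives

$$
U(\Phi_J)=v_0-\sum_j(v_{j-1}-v_j)\,\theta(T_j-\tau).
$$

Substitution in Eq. (3.3) yields $\mathcal F[\Phi_J]=\Phi_0+\sum_j(v_{j-1}-v_j)I[T_j]=\Phi_J$. Appendix A shows that this solution is unique and is the limit of the solutions for smoothed potentials. Since Eq. (3.3) is causal, admissibility is needed only inside the past light cone of the point of interest.

To obtain $\zeta$, write Eq. (3.8) in position space, where the window is $3\theta(\tau-r)/4\pi\tau^3$. The time integral is elementary and gives

$$
v_J\,\zeta(\mathbf x)=\delta\phi_{\rm free}(0,\mathbf x)-\sum_{j=1}^J(v_{j-1}-v_j)\,\mathcal A[T_j](\mathbf x),\tag{3.12}
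$$

$$
\mathcal A[T](\mathbf x)=\int\frac{d^3y}{4\pi}\left[\frac1{\max\{r,T(\mathbf x+\mathbf y)\}^3}-\frac1{\max\{r,\bar T\}^3}\right].\tag{3.13}
$$

Equations (3.10)–(3.13) are the central result of this paper. They involve no expansion in gradients or amplitude, and each kink requires only a root and a quadrature.

The functional $\mathcal A$ is a nonlinear average of $\delta N$ on the transition slice, and it equals $\ln(\bar T/T)$ for constant $T$. If $|\nabla T|\le L$, then $\max\{r,T(\mathbf x+\mathbf y)\}$ lies between $\max\{r,T(\mathbf x)/(1+L)\}$ and $\max\{r,T(\mathbf x)/(1-L)\}$. It follows that

$$
\ln(1-L)\le\mathcal A[T](\mathbf x)-\ln\frac{\bar T}{T(\mathbf x)}\le\ln(1+L).\tag{3.14}
$$

**The Starobinsky model.** This model [17] has one kink, at $\phi=0$, where the slope drops from $A_+$ to $A_-$. Put $v_\pm=A_\pm/3H^2$ and $\lambda=v_+/v_-\ge1$. The background is in slow roll until it reaches the kink at $\tau_0<\tau_*$. We write

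$$
\Phi_0=v_+\big[\ln(\tau/\tau_0)+u(\tau,\mathbf x)\big],
$$

where $u$ solves the force-free equation. It is the Gaussian curvature perturbation of the first stage, continued freely to $\tau=0$. The transition occurs at $T=\tau_0e^{-s}$, where

$$
s(\mathbf x)=u\big(\tau_0e^{-s(\mathbf x)},\mathbf x\big).\tag{3.15}
$$

Equation (3.12) becomes $\zeta=\lambda u(0,\mathbf x)-(\lambda-1)\mathcal A[T]$. In Fourier space,

$$
\zeta_{\mathbf k}=\lambda\,u_{\mathbf k}(0)-(\lambda-1)\int d^3x\,e^{-i\mathbf k\cdot\mathbf x}\int_0^{s(\mathbf x)}dn\,W(k\tau_0e^{-n}).\tag{3.16}
$$

Admissibility can be checked on $u$ alone. For every $\lambda\geq1$, it suffices that the field starts above the kink and that

$$
\tau_*|\partial_\tau u|\le\tfrac18,\qquad \tau_*|\nabla u|\le\tfrac18\qquad\text{for }0\le\tau\le\tau_*.\tag{3.17}
$$

To see this, note that $\partial_\tau\Phi_0\ge7v_+/8\tau$. Hence $T$ is unique, $|\nabla T|\le1/7$, and Eq. (3.11) holds before the crossing.

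After the crossing, put $T=T(\mathbf x)$ and $q=1-\tau/T$. A point in the past cone of $(\tau,\mathbf x)$ that lies beyond the transition has $\tau'<T+(\tau'-\tau)/7$, that is, $\tau'<T(1+q/6)$. Comparing with the flat slice at this time, and using Eq. (3.17), we get

$$
I[T]\le\ln\frac T\tau+\frac q6-\frac q3,\qquad \frac{\Phi_0}{v_+}\le-\ln\frac T\tau+\frac q8 .
$$

Therefore $\Phi_1\le\Phi_0+v_+I[T]\le-v_+q/24$, which completes the check.

The parameters of Ref. [11] give $\lambda\simeq880$. Since $\zeta$ is of order $\lambda u$ for $k\tau_0\sim1$, the domain (3.17) extends well beyond $|\zeta|=1$.

### 3.3 Comparison with linear perturbation theory

We expand Eq. (3.16) with Lagrange's theorem [23]. If $s=u(s)$, with $u$ regarded as a function of $n$, then

$$
F(s)-F(0)=\sum_{m\ge1}\frac1{m!}\,\partial_n^{m-1}\big[F'u^m\big]_{n=0}.
$$

The series converges if $F$ and $u$ are analytic on a disc $|n|\le\rho$ and $|u|<\rho$ on its boundary. For band-limited data, $u$ is entire in $n$. Taking $F'=W(k\tau)$, we obtain every order at once:

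$$
\zeta_{\mathbf k}=\lambda\,u_{\mathbf k}(0)-(\lambda-1)\sum_{m\ge1}\frac1{m!}\,(-\tau\partial_\tau)^{m-1}\Big[W(k\tau)\,(u^m)_{\mathbf k}(\tau)\Big]_{\tau=\tau_0}.\tag{3.18}
$$

At linear order, a vacuum mode $u_k\propto f(k\tau)$ is multiplied by

$$
Z(\xi)=\lambda-(\lambda-1)W(\xi)f(\xi)=1-(\lambda-1)\left(\tfrac25\xi^2+\tfrac i3\xi^3+\dots\right),\qquad \xi=k\tau_0.\tag{3.19}
$$

The power spectrum is $\mathcal P_0|Z|^2$, with $\mathcal P_0=H^2/4\pi^2v_+^2$. This is Starobinsky's spectrum [17], including the dip at $\xi^2\simeq5/2\lambda$ for large $\lambda$.

We may instead expand in gradients at fixed amplitude. Insert $u=u_0-\tfrac12\tau^2\nabla^2u_0+\dots$ and $W=1+\tfrac1{10}\tau^2\nabla^2+\dots$ into Eqs. (3.15) and (3.16). The result is

$$
\zeta=u_0+\tfrac25(\lambda-1)\,\tau_0^2\,e^{-2u_0}\Big(\nabla^2u_0+\tfrac12|\nabla u_0|^2\Big)+\mathcal O(\nabla^3).\tag{3.20}
$$

The correction is $-(\lambda-1)\tau_0^2/10$ times the Ricci scalar of $e^{2u_0}\delta_{ij}$. This agrees with the role assigned to spatial curvature in Refs. [7, 9].

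Equation (3.20) also shows what the linear source omits. At zeroth order in gradients, $\phi=\bar\phi(n-u_0)$, so the exact source is

$$
\tau^2\nabla^2\phi=\tau^2\big(-\bar\phi_{,n}\nabla^2u_0+\bar\phi_{,nn}|\nabla u_0|^2\big).
$$

Equation (2.4) keeps only the first term. After the transition, $\bar\phi_{,nn}=3(v_+-v_-)e^{-3(n-u_0)}$. Integrating the second term against $g\to1/3$ adds $\tfrac15(\lambda-1)\tau_0^2e^{-2u_0}|\nabla u_0|^2$ to $\zeta$, which is exactly the last term of Eq. (3.20).

For an equilateral triangle, the quadratic terms $-2u_0\nabla^2u_0$ and $\tfrac12|\nabla u_0|^2$ contribute $2k^2$ and $k^2/4$, respectively. At leading order in gradients, the linear source therefore yields $8/9$ of the true $f_{\rm NL}^{\rm eq}$.

### 3.4 Non-Gaussianity

To compute correlators, we promote $u$ to a free quantum field, with

$$
\langle u_{\mathbf q}(\tau)\,u_{-\mathbf q}(\tau')\rangle'=P(q)\,f(q\tau)f^*(q\tau'),\qquad P(q)=\frac{2\pi^2\mathcal P_0}{q^3}.
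$$

A prime removes the momentum-conserving delta function and its factor $(2\pi)^3$.

The Heisenberg field obeys Eq. (2.1), and its iterative solution has the same kernels as the classical one [24, 25]. Reordering the factors within one term produces commutators, which contribute only at loop level. Equation (3.18) therefore determines the tree-level in-in correlators. Appendix A justifies the sharp limit at each order.

At lowest order, a connected $p$-point function contains $p-1$ contractions. They must join the $p$ operators into a tree, as in the diagrammatic form of the standard formalism [26]. If vertex $i$ has degree $m_i$, the $m_i!$ ways of attaching its edges cancel the factorial in Eq. (3.18). We obtain

$$
\langle\zeta_{\mathbf k_1}\cdots\zeta_{\mathbf k_p}\rangle'_{\rm tree}=\sum_{\rm trees}\ \prod_{i=1}^p\mathcal V_i\ \prod_{\text{edges }i<j}P(q_{ij})\,f(q_{ij}\tau_i)\,f^*(q_{ij}\tau_j),\tag{3.21}
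$$

$$
\mathcal V_i\,X=\lambda\,\delta_{m_i1}\,X\big|_{\tau_i=0}-(\lambda-1)\,(-\tau_i\partial_{\tau_i})^{m_i-1}\big[W(k_i\tau_i)X\big]_{\tau_i=\tau_0}.\tag{3.22}
$$

The sum runs over all trees on the vertices $1,\dots,p$. The wavenumber $q_{ij}$ is the modulus of the total external momentum on one side of the edge. No time integrals remain.

**Bispectrum.** Write $P_i=P(k_i)$, $W_i=W(k_i\tau)$ and $F_i=Z(k_i\tau_0)f^*(k_i\tau)$. The three trees give, for any triangle,

$$
B=(\lambda-1)\,\tau\partial_\tau\Big[W_1F_2^*F_3^*P_2P_3+W_2F_1F_3^*P_1P_3+W_3F_1F_2P_1P_2\Big]_{\tau_0}.\tag{3.23}
$$

Appendix B confirms this expression by a direct in-in calculation. For $k_3\to0$, it reduces to $-P_3P_1\,\xi\partial_\xi|Z|^2$, which is the consistency relation [27] at every $\xi=k_1\tau_0$.

It is useful to isolate the part of $B$ that depends on operator ordering. From the identities for $f$ given in Section 3.1, we have, to first order in $\tau-\tau_0$,

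$$
P_i\,{\rm Im}F_i=-K\,(\tau/\tau_0)^{3/\lambda}\,W_i,\qquad K=\tfrac23\pi^2\mathcal P_0\lambda\tau_0^3.\tag{3.24}
$$

The terms of Eq. (3.23) that are linear in the imaginary parts then cancel. What remains is $B=B_{\rm cl}+B_{\rm q}$, with

$$
B_{\rm cl}=(\lambda-1)\,\tau\partial_\tau\big[W_1\,{\rm Re}F_2\,{\rm Re}F_3\,P_2P_3+2\text{ perms}\big]_{\tau_0},\tag{3.25}
$$

$$
B_{\rm q}=-(\lambda-1)K^2\,\big(\tau\partial_\tau+6/\lambda\big)\big[W_1W_2W_3\big]_{\tau_0}.\tag{3.26}
$$

Treating $u$ as a classical Gaussian variable gives only $B_{\rm cl}$. Such splittings are discussed in general in Ref. [28].

Now consider $f_{\rm NL}^{\rm eq}=5B/(18P^2|Z|^4)$. For $\xi\ll1$ and away from the dip, $f_{\rm NL}^{\rm eq}\simeq\tfrac32(\lambda-1)\xi^2/({\rm Re}Z)^2$. Near the dip, for $\lambda\gg1$, we may set $\lambda\xi^2\simeq5/2$. Then $B_{\rm cl}\simeq\tfrac{27}2P^2({\rm Re}Z)^2$ and $B_{\rm q}\simeq-\tfrac92P^2({\rm Im}Z)^2$, so that

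$$
f_{\rm NL}^{\rm eq}\simeq\frac54\,\frac{3({\rm Re}Z)^2-({\rm Im}Z)^2}{|Z|^4}.\tag{3.27}
$$

At the bottom of the dip, $f_{\rm NL}^{\rm eq}\simeq-18\lambda/25$, and this value comes from $B_{\rm q}$. Even exact classical evolution of Gaussian data through the transition would miss it.

**Trispectrum and higher orders.** For $p=4$, there are four stars and twelve paths. The star centred on vertex 1 contributes

$$
-(\lambda-1)\,P_2P_3P_4\,(\tau\partial_\tau)^2\big[W_1F_2^*F_3^*F_4^*\big]_{\tau_0}.
$$

The path $3$–$1$–$2$–$4$, with $q=|\mathbf k_1+\mathbf k_3|$, contributes

$$
(\lambda-1)^2P_3P_4P(q)\;\tau\partial_\tau\big[W_1F_3^*f(q\tau)\big]_{\tau_0}\;\tau\partial_\tau\big[W_2F_4^*f^*(q\tau)\big]_{\tau_0}.
$$

The other terms follow from Eq. (3.21) in the same way.

Ref. [20] suggested that the trispectrum and higher correlators may diverge in this model. Equation (3.21) shows that at tree level they are all finite at fixed nonzero wavenumbers. Each derivative does bring a power of $k\tau_0$, so the width of the transition matters at large $k$, as it does for the bispectrum [19, 20].

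### 3.5 Large fluctuations on a plateau

As a last application, we consider a regime that no finite order in the amplitude can reach. Let $U=0$ for $\phi>\phi_e$ and $U=v>0$ for $\phi<\phi_e$, with data given on the plateau.

In the SUA, $\phi-\phi_e=D(\mathbf x)+b\tau^3$ on the plateau, with $b>0$. Points with $D\ge0$ are trapped, and as $D\to0^-$ one finds $\zeta=-\tfrac13\ln(-D)+\mathcal O(1)$. This is the familiar logarithmic relation, with its tail $e^{-3\zeta}$ [29, 30]. With gradients, the plateau solution is instead

$$
\Phi_0-\phi_e=D(\mathbf x)-\tfrac12\tau^2\nabla^2D+\mathcal O(\tau^3).\tag{3.28}
$$

Escrivà, Garriga and Pi [22] pointed out the importance of the slowly decaying $\tau^2$ term and used it to construct a generalized template. That term suggests a change of exponent. However, regions that have left the plateau pull on their neighbours, and Eq. (3.28) does not include this effect. The exact solution lets us control it.

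Consider a smooth family of data with amplitude $\mu$. Suppose that at $\mu=\mu_c$:

- $D$ has a nondegenerate maximum of height zero at the origin;
- $\Phi_0>\phi_e$ throughout the closed past light cone of $(\tau,\mathbf x)=(0,\mathbf 0)$, except at its tip.

Then, for nearby $\mu$ at which the maximum of $D$ is negative, and for $\mathbf x$ near the maximum,

$$
\zeta(\mathbf x)=-\tfrac12\ln\big(-D(\mathbf x)\big)+\mathcal O(1).\tag{3.29}
$$

The remainder stays bounded as $\mu\to\mu_c$.

To prove this, centre the coordinates on the maximum, so that $D=-D_0-\tfrac12\kappa_{ij}x^ix^j+\mathcal O(|\mathbf x|^3)$ with $D_0>0$. The matrix $\kappa_{ij}$ is positive definite, so its largest eigenvalue $\kappa_{\max}$ is smaller than its trace $\kappa$. In a small region $\tau,|\mathbf x|<\rho$, Eq. (3.28) gives $\partial_\tau\Phi_0=\kappa\tau[1+\mathcal O(\rho)]>0$. The exit time is therefore unique there, and

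$$
\kappa T^2=-2D\,[1+\mathcal O(\rho)],\qquad |\nabla T|=\frac{|\nabla\Phi_0|}{\partial_\tau\Phi_0}\le\sqrt{\frac{\kappa_{\max}}\kappa}+\mathcal O(\rho).
$$

The inequality uses $|\kappa_{ij}x^j|^2\le\kappa_{\max}\,\kappa_{ij}x^ix^j$. For small $\rho$, the exit slice is thus spacelike, with a fixed $L<1$.

By the second assumption and compactness, no exit occurs in the rest of the past cone of $(0,\mathbf x)$ when $\mathbf x$ and $\mu-\mu_c$ are small enough. After the exit, $\Phi_1=\Phi_0-vI[T]\le\Phi_0$, so the field does not return. The solution is therefore admissible in this cone. Equation (3.12) gives $\zeta=(D-\bar D)/v+\mathcal A[T]$, and Eq. (3.14) then yields Eq. (3.29).

The assumptions hold for the monochromatic profile

$$
\Phi_0-\phi_e=b(\tau^3-\bar T^3)+\mu\,\frac{\sin k|\mathbf x|}{k|\mathbf x|}\,{\rm Re}f(k\tau),\qquad k\tau_*\le\frac\pi2,
$$

for which $\mu_c=b\bar T^3$. Indeed, for $|\mathbf x|\le\tau$ and $\xi=k\tau$, the factor multiplying $\mu$ is at least $\sin^2\xi+\sin\xi\cos\xi/\xi\ge1$. In this example, the $\tau^2$ term overtakes the $\tau^3$ term when the exit is delayed by more than about $\ln[2/(k\bar T)^2]$ $e$-folds.

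Suppose now that $\mu$ has a continuous probability density, positive at $\mu_c$, and that $D_0$ vanishes linearly there. The probability of an untrapped peak higher than $\zeta$ then scales as $e^{-2\zeta}$ rather than $e^{-3\zeta}$. Like the standard logarithmic relation, this statement concerns the classical evolution of a given profile. It does not include quantum diffusion from shorter modes, which becomes important sufficiently close to the threshold [22].

## 4 Conclusions and Outlook

We have extended the source-term approach of Ref. [11] from linear order to all orders in the amplitude. The nonlinear source (3.4) keeps the form of a background equation in each patch. Each step gains two orders in gradients, and the recursion converges with the factorial bound (3.6).

For piecewise linear potentials, Eq. (3.12) expresses $\zeta$ in closed form through the geometry of the transition slices. In the Starobinsky model, it holds throughout the explicit domain (3.17) and generates all tree-level correlators. It also identifies two contributions that the linear source misses: a term quadratic in first derivatives, and an operator-ordering term that dominates the bispectrum at the bottom of the dip. On a flat plateau, it changes the logarithmic divergence of near-critical peaks.

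These results have three limitations. First, they hold in the limit $\epsilon\to0$. Finite $\epsilon$ has been treated at linear order in Ref. [12], and we have not combined that treatment with ours. Second, the closed form requires spacelike transition slices, although the recursion for smooth potentials does not. Third, loops and quantum diffusion are not included. Within these limits, the exact solution can serve as a nonlinear benchmark for lattice and stochastic calculations.

## A Uniqueness and the limit of a sharp transition

Let $\tilde U$ be bounded by $\max_j|v_j|$ and agree with $U$ wherever $|\phi-\phi_j|>w$ for all $j$. The case $w=0$ is allowed. Let $\tilde\phi$ be a bounded continuous solution for $\tilde U$, with the same data as an admissible $\Phi_J$. We work at times $\tau\ge\tau_{\min}>0$, and denote by $E(\tau)$ the supremum of $|\tilde\phi-\Phi_J|$ over all points and all times up to $\tau$.

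The forces $\tilde U(\tilde\phi)$ and $U(\Phi_J)$ can differ only where $|\Phi_J-\phi_j|\le E+w$ for some $j$. By Eq. (3.11), such points lie in the slabs $|\tau'-T_j|\le h$, with $h=(E+w)/c$. The kernel of Eq. (3.3) is the measure

$$
\frac3{4\pi}\left[\frac{\theta(\tau'-\tau-r)}{\tau'^4}+\frac{\tau\,\delta(\tau'-\tau-r)}{r\,\tau'^3}\right]d\tau'\,d^3y .
$$

Consider the part of one slab with $\tau\le\tau'\le\tau_1$. The first term gives it a weight of at most $2h(\tau_1-\tau)^3/\tau^4$. Each light ray meets the slab in an interval of length at most $2h/(1-L)$, so the second term gives at most $6h(\tau_1-\tau)/[(1-L)\tau^2]$.

We split the time integral at $\tau_1$ and apply these bounds to both parts. This yields

$$
E(\tau)\le C\,[E(\tau_1)+w]+C\,(\tau_1-\tau)\,[E(\tau)+w],
$$

where $C$ is independent of $w$. Starting from $E(\tau_*)=0$ and taking steps with $C(\tau_1-\tau)\le1/2$, we find $E\le C'w$. For $w=0$ this proves uniqueness, and for $w\to0$ it proves convergence to $\Phi_J$.

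The sharp limit also exists order by order in the amplitude. Let $\mathcal N(\phi,\mathbf x)$ be the $e$-fold at which the field takes the value $\phi$. With $\tau=\tau_0e^{-\mathcal N}$, Eq. (2.1) becomes

$$
\mathcal N_{,\phi\phi}-3\mathcal N_{,\phi}^2-3U\mathcal N_{,\phi}^3=\tau^2\Big[\mathcal N_{,\phi}^2\nabla^2\mathcal N-2\mathcal N_{,\phi}\nabla\mathcal N\cdot\nabla\mathcal N_{,\phi}+|\nabla\mathcal N|^2\mathcal N_{,\phi\phi}\Big].
$$

No derivative of $U$ appears. At each order and at fixed wavenumbers, the kernel of $\mathcal N$ obeys a linear ordinary differential equation in $\phi$. Its coefficients and source are built from $U$ and the lower orders. By induction, they remain bounded and converge in $L^1$ as $w\to0$. The kernels therefore converge to those of the sharp problem, which are given by Eq. (3.18).

## B Bispectrum from the in-in formalism

In the limit $\epsilon\to0$, the cubic Hamiltonian is $\int d^3x\,a^3V_{,\phi\phi\phi}\,\delta\phi^3/6$. Let $\Pi=-\bar\phi_{,n}$, which obeys $\Pi_{,n}=3(U-\Pi)$, and write the mode functions as $\delta\phi_k=\Pi\sqrt{P(k)}\,R_k$. Then $R_k=f(k\tau)$ before the transition, and $R_k\to Z$ at late times. Both $R_k$ and $R_{k,n}$ are continuous in the sharp limit, because the Mukhanov–Sasaki equation for $R_k$ has bounded coefficients.

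With $Y=a^3\prod_iZ(k_i\tau_0)R_{k_i}^*$, the first-order in-in formula is

$$
B=6H\,P_1P_2P_3\,{\rm Im}\int dn\,U_{,\phi\phi}\,\Pi^3Y .
$$

For a smoothed kink, we integrate by parts and use $U$ as the integration variable:

$$
\int dn\,U_{,\phi\phi}\Pi^3Y=\int dn\,U_{,\phi}\,(\Pi^2Y)_{,n}=\int_{v_-}^{v_+}dU\,\big[6(U-\Pi)Y+\Pi\,Y_{,n}\big].
$$

As the width vanishes, $\Pi\to v_+$, while $Y$ and $Y_{,n}$ become constant across the kink. The integral tends to $v_+^2(1-1/\lambda)\,[Y_{,n}-3(1-1/\lambda)Y]$. Using $Y=(H\tau)^{-3}F_1F_2F_3$ at the kink and $v_+^2/H^2=1/4\pi^2\mathcal P_0$, we obtain

$$
B=-\frac{\lambda-1}K\,P_1P_2P_3\,{\rm Im}\Big[\big(\tau\partial_\tau-3/\lambda\big)F_1F_2F_3\Big]_{\tau_0}.\tag{B.1}
$$

The imaginary part of $F_1F_2F_3$ consists of three terms of the form ${\rm Im}F_1\,{\rm Re}F_2\,{\rm Re}F_3$ and the term $-{\rm Im}F_1\,{\rm Im}F_2\,{\rm Im}F_3$. By Eq. (3.24), the first three give Eq. (3.25) and the last gives Eq. (3.26). The in-in result thus coincides with Eq. (3.23) for every triangle and every $\lambda$.

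## References

[1] A. A. Starobinsky, JETP Lett. **42** (1985) 152.

[2] M. Sasaki and E. D. Stewart, Prog. Theor. Phys. **95** (1996) 71.

[3] D. H. Lyth, K. A. Malik and M. Sasaki, JCAP **05** (2005) 004.

[4] D. Wands, K. A. Malik, D. H. Lyth and A. R. Liddle, Phys. Rev. D **62** (2000) 043527.

[5] S. M. Leach, M. Sasaki, D. Wands and A. R. Liddle, Phys. Rev. D **64** (2001) 023512.

[6] J. H. P. Jackson et al., JCAP **05** (2024) 053, arXiv:2311.03281.

[7] Y. Takamizu, S. Mukohyama, M. Sasaki and Y. Tanaka, arXiv:1004.1870.

[8] A. Naruko, Y. Takamizu and M. Sasaki, PTEP **2013** (2013) 043E01, arXiv:1210.6525.

[9] D. Artigas, S. Pi and T. Tanaka, Phys. Rev. Lett. **134** (2025) 221001, arXiv:2408.09964.

[10] V. Briaud, R. Kawaguchi and V. Vennin, JCAP **12** (2025) 024.

[11] S. M. Ahmadi and N. Ahmadi, *$\delta N$ formalism with gradient interactions*, arXiv:2602.00902.

[12] S. M. Ahmadi, *Continuous sensitivity analysis for $\delta N$ formalism*, arXiv:2603.27366.

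[13] P. Saha, Y. Tada and Y. Urakawa, arXiv:2604.00978.

[14] A. Caravano, G. Franciolini and S. Renaux-Petel, arXiv:2604.03628.

[15] L. M. Burko, A. I. Harte and E. Poisson, Phys. Rev. D **65** (2002) 124006.

[16] K. Jörgens, Math. Z. **77** (1961) 295.

[17] A. A. Starobinsky, JETP Lett. **55** (1992) 489.

[18] J. Martin and L. Sriramkumar, JCAP **01** (2012) 008, arXiv:1109.5838.

[19] F. Arroja and M. Sasaki, arXiv:1204.6489.

[20] J. Martin, L. Sriramkumar and D. K. Hazra, JCAP **09** (2014) 039, arXiv:1404.6093.

[21] S. Pi, X. Tang and A. Xiong, arXiv:2612.03351.

[22] A. Escrivà, J. Garriga and S. Pi, *Inflationary relics from an ultra-slow-roll plateau*, arXiv:2512.04986.

[23] E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press (1927), §7.32.

[24] C. N. Yang and D. Feldman, Phys. Rev. **79** (1950) 972.

[25] D. Seery, K. A. Malik and D. H. Lyth, JCAP **03** (2008) 014, arXiv:0802.0588.

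[26] S. Yokoyama, T. Suyama and T. Tanaka, JCAP **02** (2009) 012, arXiv:0810.3053.

[27] J. Maldacena, JHEP **05** (2003) 013.

[28] Y. L. Launay, G. I. Rigopoulos and E. P. S. Shellard, arXiv:2412.16143.

[29] Y.-F. Cai et al., JCAP **05** (2018) 012, arXiv:1712.09998.

[30] S. Pi and M. Sasaki, Phys. Rev. Lett. **131** (2023) 011002, arXiv:2211.13932.
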